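# Xu's formula for the Etingof trace by one conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu expressed the Etingof trace function of $\mathfrak{gl}(n)$, for a family of highest weights, as a "path hypergeometric" series in $n(n-1)/2$ rational arguments. We give a short, self-contained proof. The arguments are the entries of the unitriangular matrix that diagonalizes a bidiagonal matrix. Cyclicity of the trace reduces the trace function to matrix coefficients of this one group element, and the multinomial theorem then gives Xu's series term by term. The same argument proves a corrected form of Xu's formula for $\mathfrak{sp}(2n)$, with arguments in closed form.

## 1. The theorem

### Notation

Write $\mathbb N=\{0,1,2,\dots\}$ and $(c)_m=c(c+1)\cdots(c+m-1)$. In $\mathfrak{gl}(n)$, $n\ge2$, put
$$e_p=E_{p,p+1},\qquad f_p=E_{p+1,p},\qquad h_p=[e_p,f_p].$$
The simple roots are $\alpha_p=\varepsilon_p-\varepsilon_{p+1}$, and $Q_+=\sum_p\mathbb N\alpha_p$. Let $\mathfrak n$ be the Lie algebra generated by the $f_p$, and let $U$ be its enveloping algebra. Denote by $U_\gamma\subset U$ the subspace of weight $-\gamma$. It is finite-dimensional, and is zero unless $\gamma\in Q_+$. The Verma module of highest weight $\lambda$ is $M_\lambda=Uv\cong U$.

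Fix $\mu\in\mathbb C$. Let $V$ be the module with basis
$$w_\gamma=x_1^{\mu+\gamma_1}\cdots x_n^{\mu+\gamma_n}\qquad(\gamma\in\mathbb Z^n),$$
on which $E_{jk}$ acts as $x_j\partial_k-\mu\delta_{jk}$. Thus $w_\gamma$ has weight $\gamma$. Let $\ell:V\to\mathbb C$ take the coefficient of $w_0$.

The *Etingof trace* of a module homomorphism $\Phi:M_\lambda\to M_\lambda\hat\otimes V=\prod_\gamma M_\lambda\otimes w_\gamma$ is
$$E_\Phi(z)=\operatorname{tr}_{M_\lambda}\big((1\otimes\ell)\,\Phi\, z_1^{E_{11}}\cdots z_n^{E_{nn}}\big).$$
It is computed on each weight space, and lies in $z^\lambda R$, where $R$ is the ring of formal power series in the $z^{-\alpha_p}$. By the Poincaré–Birkhoff–Witt (PBW) theorem, the character of $U$ is
$$\chi=\sum_\gamma z^{-\gamma}\dim U_\gamma=\prod_{\alpha>0}\frac1{1-z^{-\alpha}}=\frac{\prod_k z_k^{n-k}}{\prod_{k<j}(z_k-z_j)}.$$

For an array $\beta=(\beta_{jk})_{j>k}$ of nonnegative integers, write $\beta_{k\bullet}=\sum_{r<k}\beta_{kr}$ and $\beta_{\bullet k}=\sum_{j>k}\beta_{jk}$ for its row and column sums. For a lower unitriangular matrix $G$, put $G^\beta=\prod G_{jk}^{\beta_{jk}}$ and $\beta!=\prod\beta_{jk}!$. Xu's path hypergeometric series is
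$$\mathcal X_A(\tau_1,\dots,\tau_n;\vartheta;G)=\sum_\beta\frac{(\tau_n)_{\beta_{n\bullet}}}{(\vartheta)_{\beta_{n\bullet}}}\,\frac{G^\beta}{\beta!}\prod_{k<n}(\tau_k-\beta_{k\bullet})_{\beta_{\bullet k}}.$$
It will be evaluated at the lower unitriangular matrix $\xi$ with entries
$$\xi_{jk}=\prod_{r=k}^{j-1}\frac{z_j}{z_j-z_r}\qquad(j\ge k).$$
The entries below the diagonal lie in the maximal ideal of $R$, so this substitution makes sense.

Finally, put
$$a=\exp(-f_1)\cdots\exp(-f_{n-1})=\sum_{\gamma\in Q_+}a_\gamma,\qquad a_\gamma\in U_\gamma .$$
For $\gamma=\sum i_p\alpha_p$ we have $a_\gamma=\frac{(-f_1)^{i_1}}{i_1!}\cdots\frac{(-f_{n-1})^{i_{n-1}}}{i_{n-1}!}$. We write $m(\gamma)=i_{n-1}$ for the coefficient of the last simple root.

**Theorem 1** (Xu [6, Theorems 2.1 and 3.3]). *Suppose that $\lambda_p-\lambda_{p+1}=\mu$ for $1\le p\le n-2$, and that $\sigma=\lambda_{n-1}-\lambda_n\notin\mathbb N$. Then there is a homomorphism $\Phi:M_\lambda\to M_\lambda\hat\otimes V$ with*
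$$\Phi(v)=\sum_{\gamma\in Q_+}c_{m(\gamma)}\,a_\gamma v\otimes w_\gamma,\qquad c_m=\frac{(-\mu)_m}{(-\sigma)_m},\tag{1}$$
*and its trace is*
$$E_\Phi(z)=\frac{\prod_k z_k^{\lambda_k+n-k}}{\prod_{k<j}(z_k-z_j)}\;\mathcal X_A(\mu+1,\dots,\mu+1,-\mu;-\sigma;\xi).\tag{2}$$
*If $M_\lambda$ is irreducible, every homomorphism $M_\lambda\to M_\lambda\hat\otimes V$ is a multiple of $\Phi$.*

The vector (1) is Xu's (3.18), and (2) is his (3.40) with the arguments (3.37). The restatement in the introduction of [6], equations (1.23) and (1.25), contains misprints.

### Previous work

Etingof [2] introduced these traces and showed that they give eigenfunctions of the Calogero–Sutherland operator. For generic $\lambda$ he also gave a multiple contour integral for them [3]. Felder and Varchenko [4, Theorem 3.1] expressed traces of intertwiners through the coordinates of the singular vector. In their formula, each word of length $p$ in the $f_i$ contributes a sum over the symmetric group $S_p$.

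Xu [6] proved (2) by applying a general PBW monomial to (1) and reordering the result. He then solved the linear constraints that select the diagonal entries and summed the resulting products of multinomial coefficients. His book [7, §15.3] uses the same calculation. It is the only written proof of (2) that I know.

Shimeno and Tamaoka [5, proof of Theorem 2.2] identified the Harish-Chandra series at the corresponding spectral parameters with Lauricella's $F_D$, generically. This offers an indirect route to (2). That route needs Etingof's differential equation, the Lauricella system, uniqueness of series solutions, a reduction of $\mathcal X_A$ to $F_D$, and continuation to non-generic parameters.

### What is new

The contribution is the proof in Section 2. It reorders no monomials, sums no series and uses no differential equation. It treats all $n\ge 2$ and all admissible parameters at once, including reducible $M_\lambda$. It also explains the arguments $\xi_{jk}$.

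Moving a root vector around a trace is a standard device [2]. Here we move a whole group element, chosen to solve a fixed-point equation. The idea is that of the Atiyah–Bott formula [1], although no fixed-point theorem is used.

Sections 3 and 4 are not needed for Theorem 1. Section 3 treats $\mathfrak{sp}(2n)$, correcting the formula of [6] and replacing its recursively defined arguments by closed expressions. Section 4 recovers the path-polynomial properties of $\mathcal X_A$ and the link with $F_D$.

## 2. Proof of Theorem 1

### Step 1. The homomorphism exists

The vector (1) has weight $\lambda$, so we need only check that each $e_p$ kills it. The element $e_p$ commutes with $f_r$ for $r\ne p$. Also $e_pf_p^{i+1}v'=(i+1)f_p^i(h_p-i)v'$ whenever $e_pv'=0$. Hence, for $\gamma=\sum i_r\alpha_r$ and with $i_n=0$,
$$e_p\,a_{\gamma+\alpha_p}v=-(\lambda(h_p)+i_{p+1}-i_p)\,a_\gamma v,\qquad e_p\,w_\gamma=(\mu+i_{p+1}-i_p)\,w_{\gamma+\alpha_p},\tag{3}$$
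and $e_pa_\gamma v=0$ if $i_p=0$.

So applying $e_p$ to (1) gives two contributions to each term $a_\gamma v\otimes w_{\gamma+\alpha_p}$. For $p<n-1$ they cancel because $\lambda(h_p)=\mu$ and $m(\gamma+\alpha_p)=m(\gamma)$. For $p=n-1$ they cancel because $(\sigma-m)c_{m+1}=(\mu-m)c_m$.

For the uniqueness assertion, take another homomorphism and subtract a multiple of $\Phi$, so that $v\mapsto\sum_\gamma v_\gamma\otimes w_\gamma$ with $v_\gamma\in U_\gamma v$ and $v_0=0$. A nonzero $v_\gamma$ with $\gamma$ minimal would be killed by every $e_p$. This is impossible if $M_\lambda$ is irreducible.

### Step 2. Cyclicity of the trace

For $b\in U$ and $u\in U\otimes V$, let $b\cdot u$ denote the tensor product action, with $U$ acting on itself by left multiplication. Let $ub$ denote right multiplication by $b$ in the first factor. Define
$$S_u:U\to U,\quad S_u(b)=(1\otimes\ell)(b\cdot u),\qquad\qquad T(u)=\sum_\gamma z^{-\gamma}\operatorname{tr}_{U_\gamma}S_u,$$
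where $\operatorname{tr}_{U_\gamma}$ is the trace of the diagonal block.

The map $S_u$ shifts weights by the weight of $u$. Therefore *$T(u)$ depends only on the weight-zero component of $u$*. Moreover $S_{1\otimes w_0}$ is the identity, because $\mathfrak n$ strictly lowers weights. Thus
$$T(1\otimes w)=\chi\,\ell(w)\qquad(w\in V).\tag{4}$$

Write $b\mapsto zbz^{-1}$ for the algebra map that multiplies $U_\delta$ by $z^{-\delta}$. On matrices it is conjugation by $z=\operatorname{diag}(z_1,\dots,z_n)$. We claim that
$$T(ub)=T\big((zbz^{-1})\cdot u\big).\tag{5}$$
By linearity we may take $b\in U_\delta$ and $u$ of weight $\delta$, since both sides vanish for $u$ of any other weight. Let $\rho_b$ be right multiplication by $b$ on $U$. The definitions give $S_{ub}=\rho_bS_u$ and $S_{b\cdot u}=S_u\rho_b$. The maps $\rho_b:U_\gamma\to U_{\gamma+\delta}$ and $S_u:U_{\gamma+\delta}\to U_\gamma$ satisfy
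$$\operatorname{tr}_{U_{\gamma+\delta}}(\rho_bS_u)=\operatorname{tr}_{U_\gamma}(S_u\rho_b).$$
Multiplying by $z^{-\gamma-\delta}$ and summing over all $\gamma\in\mathbb Z^n$ gives (5).

Let $N$ be the group of formal series $\exp X\in\prod_\gamma R\otimes U_\gamma$ with $X\in R\otimes\mathfrak n$. By the Campbell–Hausdorff formula, the defining representation identifies $N$ with the group of lower unitriangular matrices over $R$. An element $g\in N$ acts on tensors by $g\cdot(b\otimes w)=gb\otimes gw$. We extend $T$ and $\ell$ termwise and $R$-linearly. In each expression below only finitely many terms have weight zero, so (4) and (5) still apply.

**Lemma.** *If $a,g\in N$ and $z(ga)z^{-1}=g$, then $T(a\otimes w)=\chi\,\ell(gw)$ for all $w\in V$.*

*Proof.* Apply (5) with $u=g^{-1}\otimes w$ and $b=ga$, and then (4):
$$T(a\otimes w)=T\big((g^{-1}\otimes w)\,ga\big)=T\big(g\cdot(g^{-1}\otimes w)\big)=T(1\otimes gw)=\chi\,\ell(gw).\qquad\square$$

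### Step 3. The conjugating matrix is $\xi$

As a matrix, our element $a$ is bidiagonal:
$$A=(1-E_{21})(1-E_{32})\cdots(1-E_{n,n-1})=1-\sum_pE_{p+1,p}.$$
For a lower unitriangular matrix $g$, the equation $zgA=gz$ says that
$$z_j(g_{jk}-g_{j,k+1})=z_kg_{jk},\quad\text{that is,}\quad g_{jk}=\frac{z_j}{z_j-z_k}\,g_{j,k+1}\qquad(j>k).$$
Its solution is $g=\xi$.

Under $M_\lambda\cong U$ we have $(1\otimes\ell)\Phi=\sum_\gamma c_{m(\gamma)}S_{a_\gamma\otimes w_\gamma}$. This sum is finite on each weight space, because the $\gamma$-th term preserves weights and has image in $Ua_\gamma$. The weight-zero component of $a\otimes w_\gamma$ is $a_\gamma\otimes w_\gamma$. Hence the Lemma gives
$$E_\Phi=z^\lambda\sum_{\gamma\in Q_+}c_{m(\gamma)}\,T(a\otimes w_\gamma)=z^\lambda\chi\sum_{\gamma\in Q_+}c_{m(\gamma)}\,\ell(gw_\gamma).\tag{6}$$

### Step 4. The multinomial theorem

The matrix $\xi$ acts on monomials by the substitution $x_k\mapsto x_k+\sum_{j>k}\xi_{jk}x_j$. By the multinomial theorem,
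$$\xi w_\gamma=\sum_\beta\frac{\xi^\beta}{\beta!}\prod_{k=1}^n(\mu+1+\gamma_k-\beta_{\bullet k})_{\beta_{\bullet k}}\;x_k^{\mu+\gamma_k-\beta_{\bullet k}+\beta_{k\bullet}}.\tag{7}$$
This holds for complex exponents because, for each $\delta\in Q_+$, the coefficient of $w_{\gamma-\delta}$ on either side is a polynomial in the exponents $\mu+\gamma_k$.

The term $\beta$ survives $\ell$ only when $\gamma_k=\beta_{\bullet k}-\beta_{k\bullet}$ for all $k$, that is, when $\gamma=\sum_{j>k}\beta_{jk}(\varepsilon_k-\varepsilon_j)$. This $\gamma$ lies in $Q_+$ and has $m(\gamma)=\beta_{n\bullet}$. So each $\beta$ occurs exactly once in (6), and
$$E_\Phi=z^\lambda\chi\sum_\beta\frac{(-\mu)_{\beta_{n\bullet}}}{(-\sigma)_{\beta_{n\bullet}}}\,\frac{\xi^\beta}{\beta!}\prod_{k<n}(\mu+1-\beta_{k\bullet})_{\beta_{\bullet k}}.$$
This is (2), and Theorem 1 is proved. $\blacksquare$

## 3. The symplectic case

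In $\mathfrak{sp}(2n)$ take
$$e_p=E_{p,p+1}-E_{n+p+1,n+p}\quad(p<n),\qquad e_n=E_{n,2n},\qquad f_p=e_p^{\mathsf T},\qquad h_p=[e_p,f_p].$$
There is one more simple root, $\alpha_n=2\varepsilon_n$. Define $Q_+$, $U$, $R$ and $N$ accordingly. Now
$$\chi=\prod_{k<j}(1-z_j/z_k)^{-1}\prod_{k\le j}\big(1-(z_jz_k)^{-1}\big)^{-1}.$$

Let $V$ be the same space as before, with $\mu=-\frac12$. It carries the oscillator representation: for symmetric $Y$ and $B$,
$$\begin{pmatrix}X&Y\\B&-X^{\mathsf T}\end{pmatrix}\ \text{ acts as }\ \sum_{j,k}\Big(X_{jk}\big(x_j\partial_k+\tfrac12\delta_{jk}\big)-\tfrac12Y_{jk}x_jx_k+\tfrac12B_{jk}\partial_j\partial_k\Big).$$
The trace $E_\Phi$ is defined with $E_{kk}-E_{n+k,n+k}$ in place of $E_{kk}$. Put $a=\exp(-f_1)\cdots\exp(-f_n)$, and let $m(\gamma)$ be the coefficient of $\alpha_n$ in $\gamma$.

For an array $\kappa=(\kappa_{jk})_{j\ge k}$ of nonnegative integers, put $|\kappa|=\sum\kappa_{jk}$ and $d=\sum\kappa_{jk}(\varepsilon_j+\varepsilon_k)\in\mathbb N^n$. Xu's series of type C is
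$$\mathcal X_C(\tau_1,\dots,\tau_n;\vartheta;G,H)=\sum_{\beta,\kappa}\frac1{(\vartheta)_{|\kappa|}}\,\frac{G^\beta}{\beta!}\,\frac{H^\kappa}{\kappa!}\prod_{k=1}^n(\tau_k-\beta_{k\bullet})_{\beta_{\bullet k}+d_k}.$$
Define a row vector $y$, symmetric matrices $C$ and $B$, and arguments $\eta_{jk}$ by
$$y_j=\prod_{r>j}\frac{z_j}{z_j-z_r},\qquad C_{jk}=\frac{y_jy_k}{1-z_jz_k},\qquad B=\xi^{\mathsf T}C\xi,\qquad \eta_{jk}=\frac{B_{jk}}{2^{1+\delta_{jk}}}.$$
The entries of $C$, and hence of $B$ and $\eta$, lie in the maximal ideal of $R$.

**Theorem 2.** *Suppose that $\lambda(h_p)=-\frac12$ for $p<n$ and that $\sigma=\lambda(h_n)\notin\mathbb N$. Then formula (1), with $c_m=1/\big(2^m(-\sigma)_m\big)$, defines a homomorphism $\Phi$, and*
$$E_\Phi(z)=z^\lambda\chi\;\mathcal X_C(\tfrac12,\dots,\tfrac12;-\sigma;\xi,\eta).$$

Here $\Phi(v)$ is Xu's vector (4.37). The condition $\sigma\notin\mathbb N$ is needed for it to be defined.

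*Proof.* For $p<n$, Step 1 applies with $2i_n$ in place of $i_n$ in both formulas (3). For $p=n$ we have
$$e_na_{\gamma+\alpha_n}v=-(\sigma-i_n)a_\gamma v,\qquad e_nw_\gamma=-\tfrac12w_{\gamma+\alpha_n},$$
and the two contributions cancel because $(m-\sigma)c_{m+1}=\frac12c_m$. So $\Phi$ exists.

Step 2 is unchanged, with $N$ now embedded in the symplectic group by the defining representation. It remains to solve $zga=gz$ and expand (6). Put
$$L(G)=\begin{pmatrix}G&0\\0&(G^{\mathsf T})^{-1}\end{pmatrix},\qquad K(B)=\begin{pmatrix}1&0\\B&1\end{pmatrix},$$
so that $K(B)L(G)=L(G)K(G^{\mathsf T}BG)$. Then $a=L(A)K(-E_{nn})$ and $z=L(Z)$, where $Z=\operatorname{diag}(z_1,\dots,z_n)$. For $g=L(\xi)K(B)\in N$ we get
$$zga=L(Z\xi A)\,K(A^{\mathsf T}BA-E_{nn}),\qquad gz=L(\xi Z)\,K(ZBZ).$$

Step 3 gave $Z\xi A=\xi Z$. Setting $t=0$ in the partial fraction expansion
$$\prod_{r\ge k}\frac1{1-tz_r}=\sum_{j\ge k}\frac{y_j\xi_{jk}}{1-tz_j}$$
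shows that
$$y\xi=(1,\dots,1).\tag{8}$$
Hence $y\xi A=(0,\dots,0,1)$. Since $C-ZCZ=y^{\mathsf T}y$, we obtain
$$A^{\mathsf T}BA-ZBZ=(\xi A)^{\mathsf T}(C-ZCZ)(\xi A)=(y\xi A)^{\mathsf T}(y\xi A)=E_{nn}.$$
Thus $zga=gz$, and (6) holds with this $g$.

The element $K(B)$ acts as $\exp\big(2\sum_{j\ge k}\eta_{jk}\partial_j\partial_k\big)$, so
$$K(B)w_\gamma=\sum_\kappa2^{|\kappa|}\frac{\eta^\kappa}{\kappa!}\prod_k(\tfrac12+\gamma_k-d_k)_{d_k}\;w_{\gamma-d}.$$
Now apply $L(\xi)$ using (7). Each pair $(\beta,\kappa)$ contributes to (6) for exactly one $\gamma\in Q_+$, given by $\gamma_k-d_k=\beta_{\bullet k}-\beta_{k\bullet}$. This $\gamma$ has $m(\gamma)=|\kappa|$, so the powers of $2$ cancel. Finally,
$$(\tfrac12-\beta_{k\bullet})_{\beta_{\bullet k}}\,(\tfrac12-\beta_{k\bullet}+\beta_{\bullet k})_{d_k}=(\tfrac12-\beta_{k\bullet})_{\beta_{\bullet k}+d_k}.\qquad\blacksquare$$

**Comparison with [6, Theorem 4.1].** The series $\mathcal X_C$ and its parameters are the same as Xu's, but the printed formula (4.115) needs correction already for $n=2$. Its leading monomial is $z_1^{-1/2}z_2^\sigma$, whereas the trace begins with $z^\lambda=z_1^{\sigma-1/2}z_2^\sigma$. Our arguments for $n=2$ are
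$$\eta_{22}=\frac1{4(1-z_2^2)},\qquad \eta_{21}=\frac1{2(1-z_1z_2)(1-z_2^2)},\qquad \eta_{11}=\frac{1+z_1z_2}{4(1-z_1^2)(1-z_1z_2)(1-z_2^2)}.$$
The first two agree with Xu's (4.105). His (4.106), with $w^{(2)}_{1,2}$ read as $w_{1,2}$, has numerator $z_1z_2$ in place of $1+z_1z_2$.

## 4. Complement: path polynomials and Lauricella's function

Let $G$ be lower unitriangular with indeterminate entries. The entry $P_{jk}$ of $P=G^{-1}=\sum_r(1-G)^r$ is a signed sum over increasing paths from $k$ to $j$. It is Xu's path polynomial $P_{[k,j]}$.

For $s=(t_1,\dots,t_n)P$, we have the following identity of power series in the $G_{jk}$:
$$\sum_\beta\frac{G^\beta}{\beta!}\prod_{k=1}^n(\nu_k-\beta_{k\bullet})_{\beta_{\bullet k}}\,t_k^{-\nu_k+\beta_{k\bullet}-\beta_{\bullet k}}=\prod_{k=1}^ns_k^{-\nu_k}.\tag{9}$$
To prove it, sum over the last row of $\beta$ by the binomial theorem, as in [6, §5]. The result is $t_n^{-\nu_n}$ times the same sum for $n-1$, with each $t_k$ replaced by $t_k-t_nG_{nk}$. This replacement is the first step in solving $sG=(t_1,\dots,t_n)$ by back substitution, so (9) follows by induction.

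Take $\nu=(\tau_1,\dots,\tau_{n-1},0)$ and $(t_1,\dots,t_n)=(1,\dots,1,t)$. Let $\Lambda$ be the linear functional $t^m\mapsto(\tau_n)_m/(\vartheta)_m$, applied coefficientwise. Then (9) becomes
$$\mathcal X_A(\tau;\vartheta;G)=\Lambda\Big(\prod_{k<n}s_k^{-\tau_k}\Big),\qquad s_k=\sum_{j=k}^{n-1}P_{jk}+tP_{nk}.\tag{10}$$

For $\operatorname{Re}\vartheta>\operatorname{Re}\tau_n>0$, the functional $\Lambda$ is integration over $[0,1]$ against the normalized beta density proportional to $t^{\tau_n-1}(1-t)^{\vartheta-\tau_n-1}$. So (10) is Xu's Euler integral [6, Theorem 5.2]. Differentiating (10), using $\partial s_i/\partial G_{jk}=-P_{ki}s_j$ and $s_n=t$, gives his differentiation formulas [6, Theorem 5.1].

For $G=\xi$ and $k<n$ we have
$$s_k=\Big(1-\frac{t\,z_n}{z_n-z_k}\Big)\prod_{k<j<n}\frac{z_k}{z_k-z_j}.$$
Indeed, both sides are affine in $t$. They agree at $t=1$ by (8), and at $t=0$ by (8) for $n-1$. Substituting in (10) and expanding in $t$ turns Theorem 1 into
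$$E_\Phi=z^\lambda\chi\prod_{k<j<n}\Big(1-\frac{z_j}{z_k}\Big)^{\mu+1}\sum_{m\in\mathbb N^{n-1}}\frac{(-\mu)_{|m|}}{(-\sigma)_{|m|}}\prod_{k<n}\frac{(\mu+1)_{m_k}}{m_k!}\Big(\frac{z_n}{z_n-z_k}\Big)^{m_k},$$
with $\chi$ as in Section 1. The last sum is Lauricella's $F_D$ in $n-1$ variables, as one expects from [5].
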